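\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stratification via a maximum principle]{Sharp stratification of biharmonic maps via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Jiang, Xiang and Zheng that the quantitative strata of a stationary biharmonic map satisfy sharp Minkowski bounds and are rectifiable. The proof uses no Reifenberg-type theorem and no inductive covering. The volume bound comes from the second derivative test at the maximum of a weighted Gaussian density. Rectifiability comes from applying the same bound to linear images of the stratum.
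\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and main results}

Fix $m\ge4$ and a smooth closed submanifold $N\subset\R^L$. For an open set $\Omega\subset\R^m$, consider the bienergy
\[
E(u)=\frac12\int_\Omega|\Delta u|^2
\]
on the class $H^2(\Omega,N)$ of $H^2$ maps with values in $N$ almost everywhere.

\begin{definition}
A map $u\in H^2(\Omega,N)$ is \emph{stationary biharmonic} if it is critical for $E$ under the variations $\pi_N(u+t\varphi)$ and $u(\cdot+t\psi)$. Here $\varphi,\psi$ are smooth and compactly supported, and $\pi_N$ is the nearest point projection. It is \emph{minimizing} if no compactly supported change within $H^2(\Omega,N)$ lowers $E$.
\end{definition}

The regularity theory of these maps begins with Chang, Wang and Yang \cite{CWY} for spheres and with C.~Wang \cite{Wang} for general targets. They showed that the singular set of a stationary map is $\HH^{m-4}$-null. Scheven \cite{Scheven} proved that for minimizers its dimension is at most $m-5$.

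Breiner and Lamm \cite{BL} brought the quantitative strata of Cheeger and Naber \cite{CN} to this setting. The stratum $S^k_{\ep,r}(u)$ consists of the points around which $u$ stays $\ep$-far from all $(k+1)$-symmetric maps at every scale between $r$ and $1$. One puts $S^k_\ep=\bigcap_rS^k_{\ep,r}$ and $S^k=\bigcup_\ep S^k_\ep$; see Definition \ref{def:strata}. Breiner and Lamm bounded the volume of the $r$-neighborhood of $S^k_{\ep,r}(u)$ by $Cr^{m-k-\ep}$. Guo, Jiang, Xiang and Zheng \cite{GJXZ} reached the sharp exponent $m-k$ and proved rectifiability.

The proof in \cite{GJXZ} follows the method of Naber and Valtorta \cite{NV17}, in the simplified form of \cite{NV18}. That method has three parts: an estimate of Jones' $\beta$-numbers, the discrete and rectifiable Reifenberg theorems, and an inductive covering by good and bad balls. For biharmonic maps it is combined with defect measures and unique continuation. Mi\'skiewicz \cite{Mis} has improved the discrete Reifenberg theorem, and the theorem of Azzam and Tolsa \cite{AT} can replace the rectifiable one. The scheme itself is still the one in use; see \cite{HXZ,SS} for recent instances. This suggests the following.

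\medskip
\textbf{Question.} \emph{Do the sharp volume bound and rectifiability follow directly from the monotonicity formula, without a Reifenberg theorem and without an inductive covering?}
\medskip

We show that they do. Write $u\in H^2_\Lambda(B_3,N)$ if $\int_{B_3}(|\na u|^2+|\na^2u|^2)\le\Lambda$. Up to a dimensional factor in $\Lambda$, this class contains the one considered in \cite{GJXZ}. The result we reprove is \cite[Theorem 1.2]{GJXZ}.

\begin{theorem}[Structure of the strata]\label{thm:main}
Suppose that $u\in H^2_\Lambda(B_3,N)$ is stationary biharmonic, $0\le k\le m$ and $\ep>0$. Then the following hold with $C=C(m,N,\Lambda,\ep)$.
\begin{itemize}
\item[(i)] For $0<r\le1$,
\[
\Vol\big(T_r(S^k_\ep(u))\cap B_1\big)\le\Vol\big(T_r(S^k_{\ep,r}(u))\cap B_1\big)\le Cr^{m-k}.
\]
\item[(ii)] $\HH^k\big(S^k_\ep(u)\cap B_2\cap B_\rho(x)\big)\le C\rho^k$ for all $x\in\R^m$ and $\rho>0$.
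\item[(iii)] $S^k_\ep(u)$ and $S^k(u)$ are countably $k$-rectifiable.
\item[(iv)] At $\HH^k$-almost every $x\in S^k(u)$ there is exactly one $k$-dimensional subspace with respect to which all tangent maps of $u$ at $x$ are $k$-symmetric.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:ahlfors}
The statement in \cite{GJXZ} also calls the whole of $S^k(u)$ upper Ahlfors $k$-regular. As written, this clause is false: in Appendix \ref{app} we construct a map for which $S^0(u)$ is infinite. What is proved in \cite{GJXZ} is the interior bound (ii), with a constant depending on $\ep$. Whether the union over all $\ep$ obeys an interior bound of this kind is decided neither there nor here.
\end{remark}

The optimal regularity results \cite[Theorems 1.4 and 1.5]{GJXZ} follow in the usual way. The \emph{regularity scale} $r_u(x)$ is the supremum of the $r\in[0,1]$ such that $u\in C^4(B_r(x))$ and $\sum_{\ell=1}^4r^\ell|\na^\ell u|\le1$ on $B_r(x)$.

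\begin{theorem}[Higher regularity]\label{thm:reg}
Let $u\in H^2_\Lambda(B_3,N)$ and assume one of the following.
\begin{itemize}
\item[(a)] $u$ is minimizing and $p=5$.
\item[(b)] $u$ is stationary (resp.\ minimizing), $p\in\{6,\dots,m+1\}$, and every smooth $0$-homogeneous biharmonic (resp.\ minimizing biharmonic) map $\R^{n}\setminus\{0\}\to N$ with $5\le n\le p-1$ is constant.
\end{itemize}
Then $\Vol(\{x\in B_1:r_u(x)<r\})\le C(m,N,\Lambda)r^p$ for $0<r\le1$. Hence $r_u^{-\ell}$ and $|\na^\ell u|$ are uniformly bounded in weak $L^{p/\ell}(B_1)$ for $1\le\ell\le4$.
\end{theorem}

Here is the idea behind Theorem \ref{thm:main}. Given finitely many points $y$ of the stratum, we maximize over $x$ and $s$ a function of the form
\[
\theta(x,s)=s^{-k}\sum_ye^{-|x-y|^2/2s^2}\exp\Big(-A\int^sa(y,t)\frac{dt}t\Big),
\]
where $a(y,t)$ measures the failure of $u$ to be homogeneous about $y$ at scale $t$. The summands, normalized, define a probability distribution for $\xi=(y-x)/s$. At a maximum in $x$, this distribution has mean zero and covariance at most the identity. So the $k$ largest eigenvalues of the covariance contribute at most $k$ to $\EE|\xi|^2$. Cone splitting bounds any excess over $k$ by $C\,\EE a$. Therefore
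\[
s\,\partial_s\log\theta=\EE|\xi|^2-k-A\,\EE a<0
\]
for large $A$. The maximum must then occur at the smallest scale, where it is easy to estimate.

The resulting packing bound applies also to linear images of the stratum. At small scales its constant does not depend on the linear map. Hence upper and lower densities are comparable for every ellipsoid, uniformly in its shape. Very flat ellipsoids then show that the plane of symmetry does not depend on the blow-up sequence.

Several ingredients have earlier sources. The selection of a good scale in Lemma \ref{lem:nondeg} is the quantitative differentiation of \cite{CN}. Lemmas \ref{lem:simplex} and \ref{lem:cov} are a variant of the $L^2$ approximation theorem \cite[Theorem 7.1]{NV17}, which is the closest earlier work. The identity between covariance determinants and volumes of random simplices is classical in statistics; Lerman and Whitehouse \cite{LW} use such volumes to measure flatness. The supremum of Gaussian densities is the entropy of Colding and Minicozzi \cite{CM}, based on Huisken's formula \cite{Huisken}. Tangent measures and their Gaussian moments go back to Preiss \cite{Preiss}. For densities over ellipsoids and for anisotropic rescalings in that theory, see \cite{CGTW,Pigati}. As far as we know, the maximum principle in Theorem \ref{thm:pack} and the passage from packing to rectifiability through Lemma \ref{lem:density} are new.

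The proof of Theorem \ref{thm:main} quotes only the monotonicity formula and textbook facts: the theorems of Rellich and Egorov, the $5r$-covering lemma, and the density theorems for Radon and Hausdorff measures. It uses $u$ only through the two bounds on $\na u$ in Lemma \ref{lem:energy}, so it applies equally to stationary harmonic maps.

\medskip
\textbf{Notation.} Balls are open, $B_r=B_r(0)$, and $T_r(S)$ is the open $r$-neighborhood of $S$. We write $u_{x,s}(z)=u(x+sz)$, and $e\cdot\na u$ is the derivative of $u$ along the vector $e$.

\section{Monotonicity formula and energy bounds}

Until Section \ref{sec:reg}, $u\in H^2_\Lambda(B_3,N)$ is a fixed stationary biharmonic map. For $y\in B_2$ write $X=z-y$ and $\partial_X=X\cdot\na$, and set
\[
\Phi_u(y,r)=r^{4-m}\int_{B_r(y)}|\Delta u|^2+r^{3-m}\int_{\partial B_r(y)}\Big(\partial_X|\na u|^2+4|\na u|^2-4\frac{|\partial_Xu|^2}{|X|^2}\Big).
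\]

\begin{theorem}[Monotonicity formula \cite{CWY,Ang}]
For $y\in B_2$ and all radii $0<\rho<r<1/4$ outside a null set,
\begin{equation}\label{eq:mono}
\Phi_u(y,r)-\Phi_u(y,\rho)=4\int_{B_r(y)\setminus B_\rho(y)}\Big(\frac{|\na\partial_Xu|^2}{|X|^{m-2}}+(m-2)\frac{|\partial_Xu|^2}{|X|^m}\Big)dz.
\end{equation}
\end{theorem}

The next bounds are known \cite{CWY,Wang,Scheven}. We include a proof.

\begin{lemma}\label{lem:energy}
There is $\Lambda_1=\Lambda_1(m,N,\Lambda)$ such that, for $y\in B_2$ and $0<s\le1$, each of
\[
f(s)=s^{4-m}\!\int_{B_s(y)}\!|\Delta u|^2,\quad g(s)=s^{2-m}\!\int_{B_s(y)}\!|\na u|^2,\quad\int_{B_3}\!\frac{|(z-y)\cdot\na u|^2}{|z-y|^m}dz
\]
is at most $\Lambda_1$.
\end{lemma}

\begin{proof}
Fix $0\le\chi\in C_c^\infty(1,2)$ with integral $1$. By \eqref{eq:mono}, the average $\Psi(s)=\int\chi(t)\Phi_u(y,st)\,dt$ is nondecreasing on $(0,1/8]$. Averaging turns the boundary term into an integral over an annulus, in which we integrate $\partial_X|\na u|^2$ by parts. This gives
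\[
C^{-1}f(s)-Cg(2s)\le\Psi(s)\le Cf(2s)+Cg(2s).
\]
Thus $\Psi\le\Psi(1/8)\le C$, and $f(s)\le C+Cg(2s)$ for $s\le1/8$.

Next, test the identity $2|\na u|^2=\Delta|u|^2-2u\cdot\Delta u$ with a cutoff function. Since $u$ is bounded, we get $g(s)\le C+Cf(2s)^{1/2}$. Hence $g(s)\le C+\frac12g(4s)$ for $s\le1/16$. Iteration bounds $g$, and with it $f$ and $|\Psi|$.

By \eqref{eq:mono}, the part of the third integral over $B_{1/8}(y)\setminus B_{2s}(y)$ is at most $\Psi(1/8)-\Psi(s)\le C$. Let $s\to0$. The part outside $B_{1/8}(y)$ is at most $C\Lambda$.
\end{proof}

A \emph{tangent map} at $x$ is an $L^2_{\rm loc}$ limit of $u_{x,s_j}$ with $s_j\to0$. By Lemma \ref{lem:energy}, every such sequence has a convergent subsequence, and the convergence is also weak in $H^2_{\rm loc}$.

We distribute the third integral over the scales by setting
\begin{gather*}
\kappa_s(z)=\frac{s}{(s+|z|)^{m+1}},\qquad W(y,s)=\int_{B_3}|(z-y)\cdot\na u|^2\kappa_s(z-y)\,dz,\\
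D(y,\rho)=\int_0^\rho W(y,s)\frac{ds}s.
\end{gather*}
The function $W$ is continuous. Since $\int_0^\rho\kappa_s(z)\frac{ds}s=\frac1m\big(|z|^{-m}-(\rho+|z|)^{-m}\big)$, we have for $y\in B_2$ and $0<\rho\le1$
\begin{gather}
D(y,\rho)\le\Lambda_1,\label{eq:D}\\
\rho^{-m}\int_{B_\rho(y)}|(z-y)\cdot\na u|^2dz\le\min\big\{2^{m+1}W(y,\rho),\,2mD(y,\rho)\big\}.\label{eq:radial}
\end{gather}

\section{Quantitative symmetry and a simplex inequality}

\subsection{Quantitative strata}

\begin{definition}\label{def:strata}
A measurable map $h\colon\R^m\to N$ is \emph{$k$-symmetric} with respect to a $k$-dimensional subspace $V$ if $h(\lambda z+e)=h(z)$ for all $z\in\R^m$, $\lambda>0$ and $e\in V$. The map $u$ is \emph{$(k,\ep)$-symmetric} on a ball $B_s(x)\subset B_3$ if the mean of $|u_{x,s}-h|^2$ over $B_1$ is at most $\ep$ for some such $h$.

The stratum $S^k_{\ep,r}(u)$ is the set of $x\in B_3$ such that $u$ is $(k+1,\ep)$-symmetric on no ball $B_s(x)$ with $r\le s<1$. Finally, $S^k_\ep(u)=\bigcap_{r>0}S^k_{\ep,r}(u)$ and $S^k(u)=\bigcup_{\ep>0}S^k_\ep(u)$.
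\end{definition}

For $k=m$ all the strata equal $B_3$. Then parts (i)--(iii) of Theorem \ref{thm:main} are trivial, and (iv) holds at the Lebesgue points of $u$. From now on $0\le k<m$.

\begin{lemma}\label{lem:nondeg}
There is $\delta=\delta(m,N,\Lambda,\ep)\in(0,1)$ with the following property. If $y\in S^k_{\ep,r}(u)\cap B_2$ and $r\le s\le\delta$, then every $(k+1)$-dimensional subspace $P$ contains a unit vector $e$ with
\[
s^2\int_{B_3}|e\cdot\na u|^2\kappa_s(z-y)\,dz\ge\delta.
\]
\end{lemma}

\begin{proof}
There is $\eta=\eta(m,N,\Lambda_1,\ep)\in(0,1)$ such that $v\in H^1(B_1,N)$ is $(k+1,\ep)$-symmetric on $B_1$ whenever
\[
\int_{B_1}|\na v|^2\le\Lambda_1,\qquad\int_{B_1}|z\cdot\na v|^2\le\eta,\qquad\sup_{e\in P,\,|e|=1}\int_{B_1}|e\cdot\na v|^2\le\eta.
\]
Indeed, by rotation we may regard $P$ as fixed. By Rellich's theorem, a sequence of counterexamples with $\eta\to0$ would subconverge in $L^2$ to a map $v\in H^1(B_1,N)$ with $z\cdot\na v=0$ and $e\cdot\na v=0$ for all $e\in P$. The homogeneous extension of $v$ agrees almost everywhere with a $(k+1)$-symmetric map, a contradiction.

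Put $b=\exp(2^{m+1}\Lambda_1/\eta)$ and $\delta=2^{-m-1}b^{-3}\eta$, so that $bs<1$. By \eqref{eq:D} there is $t\in[s,bs]$ with $2^{m+1}W(y,t)\le\eta$. By Lemma \ref{lem:energy} and \eqref{eq:radial}, the map $v=u_{y,t}$ satisfies the first two conditions above. As $r\le t<1$, it must violate the third for some unit vector $e\in P$. For this vector,
\[
s^2\int_{B_3}|e\cdot\na u|^2\kappa_s(z-y)\,dz\ge\frac{s^3}{(2t)^{m+1}}\int_{B_t(y)}|e\cdot\na u|^2\ge\frac{s^3\eta}{2^{m+1}t^3}\ge\delta.\qedhere
\]
\end{proof}

\subsection{Cone splitting for simplices}

\begin{definition}
Let $Y\subset\R^m$, $s>0$ and $a(\cdot,s)\colon Y\to[0,\infty)$. We say that $(Y,a)$ satisfies the \emph{simplex inequality at scale $s$} if, for all affinely independent $y_0,\dots,y_{k+1}\in Y$,
\begin{equation}\label{eq:simplex}
1\le\sum_{i=0}^{k+1}\frac{s^2}{d_i^2}\Big(1+\frac{|y_i-y_0|}s\Big)^{m+1}a(y_i,s).
\end{equation}
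Here the height $d_i$ is the distance from $y_i$ to the affine span of the other vertices.
\end{definition}

\begin{lemma}\label{lem:simplex}
The set $S^k_{\ep,r}(u)\cap B_2$, with $a=(m+1)\delta^{-1}W$, satisfies the simplex inequality at every scale $s\in[r,\delta]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:nondeg} at $y_0$ to the span $P$ of the vectors $y_i-y_0$. Write the resulting unit vector as $e=\sum c_iy_i$ with $\sum c_i=0$. If $c_i\ne0$, then $e/c_i$ is the difference of $y_i$ and an affine combination of the other vertices. Hence $|c_i|\le1/d_i$. Since $e=-\sum c_i(z-y_i)$ for every $z$, we get
\[
|e\cdot\na u(z)|^2\le(k+2)\sum_id_i^{-2}\,|(z-y_i)\cdot\na u(z)|^2.
\]
Multiply by $s^2\kappa_s(z-y_0)$ and integrate. Then \eqref{eq:simplex} follows from $k+2\le m+1$ and
\[
\kappa_s(z-y_0)\le(1+|y_i-y_0|/s)^{m+1}\kappa_s(z-y_i).\qedhere
\]
\end{proof}

\section{Packing estimate}

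This section concerns finite subsets of $\R^m$. The map $u$ plays no role in it.

\begin{theorem}[Packing estimate]\label{thm:pack}
Let $Y\subset B_\rho(x_0)$ be finite, and let the balls $B_{r_y}(y)$, $y\in Y$, be pairwise disjoint, with $0<r\le r_y\le\rho$. Suppose that $(Y,a)$ satisfies the simplex inequality at every scale $s\in[r,\rho]$, that $a$ is continuous in $s$, and that
\[
\int_r^\rho a(y,s)\frac{ds}s\le M\qquad\text{for all }y\in Y.
\]
Then $\sum_{y\in Y}r_y^k\le C(m,M)\rho^k$.
\end{theorem}

Note that $M$ need not be small. This is why no covering argument is required later.

\subsection{A covariance estimate}

\begin{lemma}\label{lem:cov}
Let $Y$ be finite and let $(Y,a)$ satisfy the simplex inequality at scale $1$. Let $\xi$ be a random point of $Y$ with
\[
\EE\xi=0,\qquad\EE(\xi\otimes\xi)\le I,\qquad\EE(1+2|\xi|)^{3m}\le K.
\]
Then $\EE|\xi|^2\le k+(mK)^m\,\EE a$, where $\EE a=\EE\,a(\xi,1)$.
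\end{lemma}

\begin{proof}
Take independent copies $\xi_0,\dots,\xi_{k+1}$ of $\xi$ and put
\[
\Pi=|(\xi_1-\xi_0)\wedge\dots\wedge(\xi_{k+1}-\xi_0)|,\qquad t_i=\max_{l\ne i}|\xi_l|.
\]
If $\Pi\ne0$, then $\Pi/d_i$ is $k!$ times the volume of the face opposite $\xi_i$, so $\Pi/d_i\le(2t_i)^k$. Apply \eqref{eq:simplex} with a vertex of largest norm in the role of $y_0$. For every $i$, its distance from $\xi_i$ is at most $2t_i$. Hence
\[
\Pi^2\le\sum_i(1+2t_i)^{2k+m+1}a(\xi_i,1)\le\sum_ia(\xi_i,1)\prod_{l\ne i}(1+2|\xi_l|)^{3m}.
\]
By independence, $\EE\Pi^2\le(k+2)K^{k+1}\EE a$.

Choose orthonormal coordinates in which $\EE(\xi\otimes\xi)$ is diagonal, with entries $1\ge\sigma_1\ge\dots\ge\sigma_m\ge0$. Projection onto the first $k+1$ coordinates does not increase volume. Thus $\Pi\ge|\det\Xi|$, where $\Xi$ is the square matrix with rows $(1,\xi_i^1,\dots,\xi_i^{k+1})$. The rows are independent, and the random variables $1,\xi^1,\dots,\xi^{k+1}$ are orthogonal in $L^2$. So the $(k+2)!$ terms of the determinant are orthogonal, and $\EE(\det\Xi)^2=(k+2)!\,\sigma_1\cdots\sigma_{k+1}$. It follows that
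\[
\sigma_1\cdots\sigma_{k+1}\le K^{k+1}\EE a.
\]

We may assume that $\EE|\xi|^2=\sum\sigma_i>k$. Since all $\sigma_i\le1$, this forces $\sigma_i\ge1/m$ for $i\le k$. Therefore
\[
\EE|\xi|^2-k\le m\sigma_{k+1}\le m^{k+1}\sigma_1\cdots\sigma_{k+1}\le(mK)^m\EE a.\qedhere
\]
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Theorem \ref{thm:pack}]
Normalize so that $B_\rho(x_0)=B_1$. Replacing $a$ by $a+s$ and $M$ by $M+1$, we may assume $a>0$. Tile $\R^m$ by cubes $Q$ of diameter $1$, and define the dimensional constants
\[
K=2\sum_Q\Big(\sup_{\xi\in Q}(1+2|\xi|)^{4m}\Big)\Big(\sup_{\xi\in Q}e^{-|\xi|^2/2}\Big),\qquad A=(mK)^m+1.
\]
Then choose $R=R(m,M)\ge2$ with $2^me^{AM-3R^2/32}\le\frac12$. Set
\[
w_y(s)=\Big(\frac{r_y}s\Big)^k\exp\Big(-A\int_r^sa(y,t)\frac{dt}t\Big),\qquad\theta(x,s)=\sum_{y\in Y}w_y(s)\,e^{-|x-y|^2/2s^2}.
\]
We consider $\theta$ on the closed set
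\[
Z=\big\{(x,s)\in\R^m\times[r,1]:\ \max\{2|x-y|,Rs\}\ge r_y\ \text{ for all }y\in Y\big\}.
\]
(If all $r_y=r$, which is enough for the volume bound, then $Z=\R^m\times[r,1]$ and Case 2 below does not occur.)

Since $\theta\to0$ as $|x|\to\infty$, it attains its maximum $\Theta$ over $Z$ at some point $(x,s)$. We have $(0,1)\in Z$, so
\[
e^{-AM-1/2}\sum_yr_y^k\le\theta(0,1)\le\Theta.
\]
It therefore suffices to show that $\Theta\le C(m)R^k$, and we may assume $\Theta\ge1$. Put $\xi_y=(y-x)/s$. By the definition of $Z$,
\begin{equation}\label{eq:w}
w_y(s)\le(r_y/s)^k\le\max\{2|\xi_y|,R\}^k.
\end{equation}

\smallskip
\textbf{Case 1: $s=r$.} The points $\xi_y$ are at mutual distance at least $2$. So \eqref{eq:w} gives $\Theta\le C(m)R^k$.

\smallskip
\textbf{Case 2: $\max\{2|x-y|,Rs\}=r_y$ for some $y\in Y$.} Then $2s\le1$, and so $(x,2s)\in Z$. Any other $y'\in Y$ satisfies $|x-y'|\ge r_y/2\ge Rs/2$. The ratio of its term in $\theta(x,s)$ to its term in $\theta(x,2s)$ is therefore at most
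\[
2^ke^{AM}e^{-3|x-y'|^2/8s^2}\le2^me^{AM-3R^2/32}\le\tfrac12.
\]
By \eqref{eq:w}, the term of $y$ itself is at most $C(m)R^k$. Hence $\Theta\le C(m)R^k+\Theta/2$, as required.

\smallskip
\textbf{Case 3: neither of these holds.} We show that this is impossible. The set $Z$ now contains all $(x',s')$ near $(x,s)$ with $s'\le s$. Let $\xi$ take the value $\xi_y$ with probability $\Theta^{-1}w_y(s)e^{-|\xi_y|^2/2}$, and let $\EE a$ be the corresponding mean of $a(y,s)$. Differentiating at the maximum gives
\begin{gather}
0=\frac{s\na_x\theta}\Theta=\EE\xi,\qquad0\ge\frac{s^2\na_x^2\theta}\Theta=\EE(\xi\otimes\xi)-I,\label{eq:space}\\
0\le\frac{s\,\partial_s\theta}\Theta=\EE|\xi|^2-k-A\,\EE a.\label{eq:scale}
\end{gather}

To bound the higher moment of $\xi$, consider a cube $Q$ containing some $\xi_y$.
\begin{itemize}
\item If $r_y\le Rs$, then $(y,s)\in Z$, because the balls are disjoint. Hence
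\[
\sum_{\xi_{y'}\in Q}w_{y'}(s)\le e^{1/2}\theta(y,s)\le2\Theta.
\]
\item If $r_y>Rs$, then $Q$ contains no other $\xi_{y'}$. Also $r_y\le2|x-y|$, so $w_y(s)\le(2|\xi_y|)^k$.
\end{itemize}
In both cases the weights in $Q$ add up to at most $2\Theta\sup_Q(1+2|\cdot|)^m$. Summing over the cubes gives $\EE(1+2|\xi|)^{3m}\le K$.

The points $\xi_y$, with the numbers $a(y,s)$, satisfy the simplex inequality at scale $1$. By \eqref{eq:space}, Lemma \ref{lem:cov} applies and gives
\[
\EE|\xi|^2-k-A\,\EE a\le-\EE a<0.
\]
This contradicts \eqref{eq:scale}.
\end{proof}

\section{Proofs of main theorems}

\subsection{Proof of Theorem \ref{thm:main}: volume estimates}

Let $r\le\rho\le\delta$. Choose a maximal family of disjoint balls of radius $r$ centered in $S^k_{\ep,r}(u)\cap B_2\cap B_\rho(x)$. By Lemma \ref{lem:simplex} and \eqref{eq:D}, Theorem \ref{thm:pack} applies with $M=(m+1)\Lambda_1/\delta$. Hence
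\[
S^k_{\ep,r}(u)\cap B_2\cap B_\rho(x)\ \text{ is covered by at most $C(\rho/r)^k$ balls of radius $2r$.}
\]
The same holds when $r\le\delta<\rho$, because $B_2$ is covered by $C(m)\delta^{-m}$ balls of radius $\delta$.

Taking $B_\rho(x)=B_2$ gives (i) for $r\le\delta$. For $r>\delta$, (i) is trivial. Since $S^k_\ep(u)\subset S^k_{\ep,r}(u)$ for every $r$, letting $r\to0$ gives (ii). \qed

\subsection{Proof of Theorem \ref{thm:main}: rectifiability and the plane of symmetry}

We first reduce to a convenient compact set. If $B_{3\lambda}(x_0)\subset B_3$, then $S^k_\ep(u)\cap B_\lambda(x_0)$ rescales into $S^k_\ep(u_{x_0,\lambda})\cap B_1$. Also $S^k=\bigcup_nS^k_{1/n}$. So it suffices to prove (iii) and (iv) for $S^k_\ep(u)\cap B_1$.

Translations are continuous in $L^2$, so the closure of this set lies in $S^k_{\ep/2}(u)\cap B_2$. By (ii), the closure has finite $\HH^k$ measure. By \eqref{eq:D}, $D(y,\rho)\to0$ as $\rho\to0$ at each of its points. By Egorov's theorem it is, up to a null set, a countable union of compact sets $F$ with
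\begin{equation}\label{eq:egorov}
F\subset S^k_{\ep/2}(u)\cap B_2,\qquad\lim_{\rho\to0}\,\sup_{y\in F}D(y,\rho)=0.
\end{equation}
Fix such an $F$, and let $\mu$ be the restriction of $\HH^k$ to $F$.

\begin{lemma}[Densities over ellipsoids]\label{lem:density}
There is a constant $C_0$, depending only on $m$, such that for every invertible matrix $\Gamma$ the ellipsoid $U=\Gamma^{-1}B_1$ satisfies
\begin{equation}\label{eq:density}
\limsup_{s\to0}\frac{\mu(x+sU)}{s^k}\le C_0\liminf_{s\to0}\frac{\mu(x+sU)}{s^k}\qquad\text{for $\mu$-almost every }x.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:simplex}, $F$ satisfies the simplex inequality at all small scales, with $a$ a constant multiple of $W$. The map $\Gamma$ increases heights by a factor of at most $\|\Gamma\|$, and $|y_i-y_0|\le\|\Gamma^{-1}\|\,|\Gamma y_i-\Gamma y_0|$. So $\Gamma F$ satisfies the simplex inequality at the same scales, with
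\[
a_\Gamma(\Gamma y,s)=\|\Gamma\|^2(1+\|\Gamma^{-1}\|)^{m+1}a(y,s).
\]
By \eqref{eq:egorov}, there is $\rho_\Gamma>0$ such that $\int_0^{\rho_\Gamma}a_\Gamma\,ds/s\le1$ on $\Gamma F$. Let $\rho\le\rho_\Gamma$, and apply Theorem \ref{thm:pack} with $M=1$ to finite subsets of $\Gamma F$. We find that every disjoint family of ellipsoids $y+r_yU$, with $y\in F\cap(x+\rho U)$ and $r_y\le\rho$, satisfies
\[
\sum r_y^k\le C(m,1)\rho^k.
\]

Now let $t>0$, and let $G$ be the Borel set of points of $F$ at which the lower limit in \eqref{eq:density} is less than $t$. For each $y\in G\cap(x+\rho U)$ choose $r_y\le\rho$ with $\mu(y+5r_yU)<t(5r_y)^k$. The $5r$-covering lemma gives
\[
\mu\big(G\cap(x+\rho U)\big)\le C_0t\rho^k,\qquad C_0=5^mC(m,1).
\]
By the density theorem \cite[Corollary 2.14]{Mattila}, for $\mu$-almost every $x\in G$ the ratio of the left side to $\mu(x+\rho U)$ tends to $1$ as $\rho\to0$. At such $x$ the upper limit in \eqref{eq:density} is at most $C_0t$. Letting $t$ range over the positive rationals finishes the proof.
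\end{proof}

Fix $x\in F$ such that \eqref{eq:density} holds for all rational $\Gamma$ and
\[
\limsup_{s\to0}s^{-k}\mu(B_s(x))>0.
\]
The second condition holds $\mu$-almost everywhere because $\HH^k(F)<\infty$ \cite[Theorem 6.2]{Mattila}. So $\mu$-almost every $x$ qualifies.

Put $\mu_s=s^{-k}\mu(x+s\,\cdot)$. By Lemma \ref{lem:energy} and (ii), every sequence $s_j\to0$ has a subsequence along which $u_{x,s_j}$ converges to a tangent map $v$ and $\mu_{s_j}$ converges weakly to a Radon measure $\tau$. Call $(v,\tau)$ a \emph{blow-up}. Every tangent map at $x$ belongs to some blow-up. Let
\[
V_v=\{e\in\R^m:e\cdot\na v=0\}.
\]

\smallskip
\textbf{Step 1. $v$ is homogeneous, $\spt\tau\subset V_v$, and $\dim V_v\le k$.}
Suppose that $y_j\in F$ and $\zeta_j=(y_j-x)/s_j\to\zeta$. By \eqref{eq:radial} and \eqref{eq:egorov}, for each $R>0$,
\[
\int_{B_R(\zeta_j)}|(z-\zeta_j)\cdot\na u_{x,s_j}|^2dz\le2mR^mD(y_j,Rs_j)\to0.
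\]
Hence $(z-\zeta)\cdot\na v=0$. The choice $y_j=x$ gives $z\cdot\na v=0$, so $v$ is homogeneous. Subtracting the two identities, we obtain
\begin{equation}\label{eq:spine}
y_j\in F,\quad(y_j-x)/s_j\to\zeta\qquad\Longrightarrow\qquad\zeta\in V_v.
\end{equation}
In particular $\spt\tau\subset V_v$. Finally, $v$ is not $(k+1)$-symmetric, because $x\in S^k_{\ep/2}(u)$. So $\dim V_v\le k$.

\smallskip
\textbf{Step 2. $V_v$ has dimension $k$ and is the same for all blow-ups.}
As the upper density at $x$ is positive, there is a blow-up $(v_0,\tau_0)$ with $\tau_0(\overline{B_1})>0$. Put $V=V_{v_0}$. For each $n$ choose an ellipsoid $U_n$, given by a rational matrix, with
\[
V\cap\overline{B_1}\subset U_n,\qquad\overline{U_n}\subset B_3\cap T_{1/n}(V).
\]
Let $(v,\tau)$ be any blow-up. Since $\spt\tau_0\subset V$, weak convergence and \eqref{eq:density} give
\[
0<\tau_0(\overline{B_1})\le\tau_0(U_n)\le\limsup_{s\to0}\mu_s(U_n)\le C_0\liminf_{s\to0}\mu_s(U_n)\le C_0\,\tau(\overline{U_n}).
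\]
The constant $C_0$ does not depend on $n$. Letting $n\to\infty$ gives $\tau(V)>0$, and so $\tau(V\cap V_v)>0$ by Step 1.

By (ii), $\tau(B_\rho(z))\le C\rho^k$ for every ball. Hence $\tau$ vanishes on subspaces of dimension less than $k$, and $\dim(V\cap V_v)\ge k$. Both $V$ and $V_v$ have dimension at most $k$. Therefore $V_v=V$ and $\dim V=k$.

Thus every tangent map at $x$ is homogeneous and is invariant exactly along $V$. This proves (iv).

\smallskip
\textbf{Step 3. $F$ is rectifiable.}
Apply \eqref{eq:spine} with $s_j=|y_j-x|$ and use Step 2. This shows that $\dist(y-x,V)=o(|y-x|)$ as $y\to x$ in $F$. Hence $x$ belongs to one of the sets
\[
F_{P,n}=\big\{x'\in F:\ |\pi_P(y-x')|\ge\tfrac12|y-x'|\ \text{ for all }y\in F\cap B_{1/n}(x')\big\}.
\]
Here $P$ runs through a countable dense family of $k$-dimensional subspaces, and $\pi_P$ is the orthogonal projection onto $P$. On any subset of $F_{P,n}$ of diameter less than $1/n$, the map $\pi_P$ has a $2$-Lipschitz inverse. So $\HH^k$-almost all of $F$ is covered by countably many Lipschitz images of subsets of $\R^k$. This proves (iii) and completes the proof of Theorem \ref{thm:main}. \qed

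\subsection{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

This deduction is the same as in \cite{BL,GJXZ}. We use the $\ep$-regularity theorem of Breiner and Lamm \cite[Theorem 4.9]{BL}:

\smallskip
\emph{Let $v\colon B_4\to N$ satisfy {\rm(a)} or {\rm(b)}, and suppose that $\int_{B_4}(|\na v|^2+|\na^2v|^2)$ and $\Phi_v(0,4)$ are less than $\Lambda'$. There is $\ep_0(m,N,\Lambda')>0$ such that $r_v(0)\ge1$ whenever $v$ is $(m-p+1,\ep_0)$-symmetric on $B_2$.}
\smallskip

Let $x\in B_1$ and $s<1$. For almost every $t\in(s/64,s/32)$, the map $v=u_{x,t}$ obeys these two bounds with $\Lambda'=\Lambda'(m,N,\Lambda)$. This follows from Lemma \ref{lem:energy}, the interior $L^2$ estimate for $\Delta$, and $\Phi_u(x,4t)\le\Psi(1/8)$. With $\ep=32^{-m}\ep_0$ we obtain
\begin{equation}\label{eq:epsreg}
u\text{ is $(m-p+1,\ep)$-symmetric on }B_s(x)\quad\Longrightarrow\quad r_u(x)\ge s/64.
\end{equation}

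If $p\le m$, then $\{r_u<r\}\cap B_1\subset S^{m-p}_{\ep,64r}(u)$ for $r\le1/64$, and Theorem \ref{thm:main}(i) gives the volume bound. For larger $r$ it is trivial. If $p=m+1$, the proof of Lemma \ref{lem:nondeg} with $P=\{0\}$ gives a scale in $[\delta,1)$ at which $u$ is $(0,\ep)$-symmetric about $x$. Then $r_u\ge\delta/64$ on $B_1$. The last assertion of the theorem follows from $|\na^\ell u|\le r_u^{-\ell}$. \qed

\appendix

\section{The full stratum need not be upper Ahlfors regular}\label{app}

This appendix justifies Remark \ref{rem:ahlfors} and is not used above. A bounded set that is upper Ahlfors $0$-regular is finite, so the following example suffices.

\begin{proposition}
For $m=5$ there is a stationary biharmonic map $u\in H^2(B_3,\mathbb S^4)$ such that $S^0(u)$ is infinite.
\end{proposition}

The class in \cite{GJXZ} also requires a bound on $\Phi_u(0,3)$. We read this as $\lim_{r\uparrow3}\Phi_u(0,r)$. The limit is finite because $u\in H^2(B_3)$ and \eqref{eq:mono} holds on all balls inside the domain.

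\begin{proof}
We use two known facts about minimizing biharmonic maps. First, a family of them that is bounded in $H^2$ is relatively compact in $H^2_{\rm loc}$ \cite[Theorem 1.5]{Scheven}. Second, a minimizer whose Dirichlet data are smooth near the boundary is itself smooth near the boundary \cite{Maz,Alt}.

\smallskip
\textbf{Step 1. Boundary data.} Fix $c\in\mathbb S^4$. On the boundary of a half-ball, take a smooth map of degree one that equals $c$ outside a small disc in the flat part. Extend it homogeneously about an interior point of the half-ball, and by $c$ to the rest of the half-space. The result lies in $c+H^2$.

Let $\phi_0=c$. Given $\phi_n$, choose $q\in\partial B_3$ near which $\phi_n=c$. Define $\phi_{n+1}$ by inserting a rescaled copy of the map above in $B_\lambda(q)$, by means of a boundary chart. The small number $\lambda=\lambda_n$ is chosen below. Then $\|\phi_{n+1}-\phi_n\|_{H^2}^2=O(\lambda)$, and we require it to be at most $4^{-n}$. Each $\phi_n$ is smooth near $\partial B_3$ and has degree $n$ there.

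Let $\mathcal M_n$ be the set of minimizers of $E$ among $\mathbb S^4$-valued maps in $\phi_n+H^2_0$. These sets are nonempty, and their $H^2$ norms are bounded by an absolute constant. Let $\mathcal K$ be the $H^2_{\rm loc}$ closure of the set of all minimizing maps obeying this bound. Then $\mathcal K$ is compact, and each $\mathcal M_n$ is closed in it. By the Gagliardo--Nirenberg inequality, convergence in $\mathcal K$ implies convergence in $W^{1,4}_{\rm loc}$. So all elements of $\mathcal K$ are stationary biharmonic.

\smallskip
\textbf{Step 2. Stability.} We claim that, for small $\lambda$, the set $\mathcal M_{n+1}$ lies in any given neighborhood of $\mathcal M_n$ in $\mathcal K$. Take $v\in\mathcal M_n$. It is smooth near $q$, with $v(q)=c$ and $\na v(q)=0$. Let $\eta$ be a standard cutoff, equal to $0$ on $B_\lambda(q)$ and to $1$ outside $B_{2\lambda}(q)$. The map
\[
\pi_{\mathbb S^4}\big(c+\eta(v-c)\big)+\phi_{n+1}-\phi_n
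\]
is admissible for the data $\phi_{n+1}$, and it tends to $v$ in $H^2$ as $\lambda\to0$. By lower semicontinuity, every limit point of $\mathcal M_{n+1}$ as $\lambda\to0$ therefore lies in $\mathcal M_n$. The claim follows by compactness.

\smallskip
\textbf{Step 3. The limit.} Let $\omega$ be the volume form of $\mathbb S^4$, normalized to have integral $1$. Put
\[
J(v)=\sup_\chi\int_{B_3}d\big(\chi(|z|)\big)\wedge v^*\omega,
\]
where $\chi$ is smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $3$. Then $J$ is lower semicontinuous on $\mathcal K$, and $J\ge n$ on $\mathcal M_n$. By Step 2 we can choose inductively the numbers $\lambda_n$ and open sets $O_n\subset\mathcal K$ with
\[
\mathcal M_n\subset O_n\subset\overline{O_n}\subset O_{n-1}\cap\{J>n-1\},\qquad O_{-1}=\mathcal K.
\]
Take $u\in\bigcap_n\overline{O_n}$. Then $J(u)=\infty$. If $u$ were $C^1$ outside a finite set, its degree on the spheres $\partial B_t$ would take only finitely many values, and $J(u)$ would be finite. So there are infinitely many points $x\in B_3$ near which $u$ is not $C^1$.

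Each such $x$ lies in $S^0(u)$. Otherwise, for every $\ep>0$, the map $u$ is $(1,\ep)$-symmetric on some ball centered at $x$. Minimizers $u_j\to u$ are then $(1,2\ep)$-symmetric on that ball for large $j$. By \eqref{eq:epsreg}, rescaled about $x$, the $u_j$ are bounded in $C^4$ on a fixed neighborhood of $x$. Hence $u$ is $C^1$ near $x$, a contradiction.
\end{proof}

\end{document}
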